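\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Hist}{\mathcal{H}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title[Irreducible $k$-shapes and surjective pistols]{A short bijection between irreducible $k$-shapes and surjective pistols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Genocchi numbers; Gandhi polynomials; $k$-shapes; surjective pistols; circular words}

\begin{document}

\begin{abstract}
We give a short proof of Bigeni's theorem that irreducible $k$-shapes and surjective pistols of height $k-1$ are in bijection, with free $k$-sites matching fixed points. A $k$-shape is encoded by the motion of a cursor that inserts ones and deletes zeros in a circular word. The pistol lists the arcs of the circle in which these changes take place.
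\end{abstract}

\maketitle

\section{Introduction}

Lam, Lapointe, Morse and Shimozono \cite{LLMS} introduced $k$-shapes in order to describe the branching of $k$-Schur functions. Hivert and Mallet \cite{HM} reduced their enumeration to that of a finite set $IS_k$ of irreducible $k$-shapes, and conjectured that $|IS_k|$ is the Genocchi number $G_{2k}$, where $(G_{2k})_{k\geq1}=(1,1,3,17,155,\ldots)$. Their conjecture also involved the number $fr(\lambda)$ of free $k$-sites of $\lambda$ and the Gandhi polynomials, given by $Q_2(x)=x^2$ and $Q_{2n+2}(x)=x^2(Q_{2n}(x+1)-Q_{2n}(x))$. It reads
\begin{equation}\label{eq:gandhi}
\sum_{\lambda\in IS_k}x^{fr(\lambda)+2}=Q_{2k-2}(x).
\end{equation}

Bigeni \cite{B} proved Formula (\ref{eq:gandhi}), and a refinement conjectured by Mallet \cite{M}, by a bijection with surjective pistols. That proof, the only one known to us, assembles a $k$-shape from labeled columns, adjusts them by three interacting lifting rules, and maintains a saturation property throughout. More recently, Chueluecha and Morse \cite{CM} have connected Genocchi numbers with Catalan functions that generalize the $k$- and $(k-1)$-Schur functions. We know that work only through its abstract, and make no comparison with its methods.

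Our purpose is to prove Bigeni's theorem in full by a simpler bijection, with no lifting or saturation. The proof rests on two observations. First, a window sliding along the border of a partition defines a walk on the integers, and the partition is a $k$-shape exactly when the walk never falls by $3$. Second, cutting this walk at its successive records turns the window into a rotating circular word, and the condition that must then be imposed on the rotations is the surjectivity of a map. Two ingredients are borrowed. The coding of a partition and its hooks by a binary word is classical (see \cite[Exercise 7.59]{S}). The column counts $z_j$ used below are, up to indexing, those of \cite[Subsection 4.2]{B}, where it is shown that for an irreducible $k$-shape they satisfy the bounds of our Lemma \ref{lem:irreducible} and determine the shape. No result of \cite{B} or \cite{HM} is assumed.

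Section \ref{sec:definitions} contains the definitions and the main result, Theorem \ref{theo:main}. In Section \ref{sec:histories} we encode all $k$-shapes by $k$-histories. In Section \ref{sec:proof} we read irreducibility on a history (Subsection \ref{sec:code}), attach a surjection to it (Subsection \ref{sec:arcs}), and conclude. Section \ref{sec:extensions} extends the bijection to $k$-shapes that need not be irreducible.

\section{Definitions and main result}
\label{sec:definitions}

We fix an integer $k\geq2$, and write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,2,\ldots\}$.

\subsection{Surjective pistols}

The set $SP_n$ of \emph{surjective pistols of height $n$} consists of the surjections $f:[2n]\to\{2,4,\ldots,2n\}$ satisfying $f(j)\geq j$ for every $j$. The vector $\overrightarrow{fix}(f)\in\{0,1\}^{n-1}$ has $i$-th entry $1$ when $f(2i)=2i$ and $0$ otherwise, and $fix(f)$ is the sum of its entries. For example, $f=(4,2,6,6,8,6,8,8)\in SP_4$ has $\overrightarrow{fix}(f)=(1,0,1)$. Dumont's theorem below serves only to deduce Formula (\ref{eq:gandhi}) from the main result.

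\begin{theo}[\cite{D}]\label{theo:dumont}
For $n\geq1$, we have $Q_{2n}(x)=\sum_{f\in SP_n}x^{fix(f)+2}$.
\end{theo}

\subsection{Partitions and $k$-shapes}

We draw a partition $\lambda$ with its longest row at the bottom. The \emph{hook length} of a cell is one plus the number of cells above it in its column or to its right in its row. The cells of hook length at most $k$ form a skew diagram $\partial^k(\lambda)$, the \emph{$k$-boundary}, whose lower border is the \emph{$k$-rim}. From now on, the \emph{length} of a row and the \emph{height} of a column count only the cells of $\partial^k(\lambda)$. A column of positive height is \emph{rooted} in the row that contains its lowest cell in $\partial^k(\lambda)$.

\begin{defi}[\cite{LLMS}]
The partition $\lambda$ is a \emph{$k$-shape} if its row lengths weakly decrease from bottom to top and its column heights weakly decrease from left to right.
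\end{defi}

These two sequences are then partitions with positive parts, since the top row and the last column each contain a cell of hook length $1$. For example, $(4,2,2,1)$ is a $5$-shape, with row lengths $(3,2,2,1)$ and column heights $(3,3,1,1)$.

\subsection{Irreducible $k$-shapes}

For a $k$-shape $\lambda$, let $H_u$ be the set of cells of $\partial^k(\lambda)$ lying in rows of length $u$, and $V_v$ the set of those lying in columns of height $v$. Let $N(u,v)$ be the number of horizontal steps of the $k$-rim in $H_u\cap V_v$. These steps are the bottom edges of the columns of $\partial^k(\lambda)$, so $N(u,v)$ is the number of columns of height $v$ rooted in a row of length $u$. In particular $N(u,0)=0$.

\begin{defi}[\cite{HM,B}]
A $k$-shape is \emph{irreducible} if
$$N(u,k+1-u)<u\quad\text{and}\quad N(u,k-u)<u\qquad\text{for all }u\in[k].$$
Let $IS_k$ be the set of these $k$-shapes. A \emph{free $k$-site} of $\lambda\in IS_k$ is an integer $i\in[k-2]$ with $H_{k-i}\cap V_{i+1}=\varnothing$. We write $\overrightarrow{fr}(\lambda)\in\{0,1\}^{k-2}$ for the indicator vector of the free $k$-sites, and $fr(\lambda)$ for their number.
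\end{defi}

For example, $\lambda=(4,2,2,1)$ belongs to $IS_5$, and $\overrightarrow{fr}(\lambda)=(1,0,1)$.

\begin{theo}[\cite{B}]\label{theo:main}
There is a bijection $\varphi:SP_{k-1}\to IS_k$ satisfying $\overrightarrow{fr}(\varphi(f))=\overrightarrow{fix}(f)$ for every $f\in SP_{k-1}$.
\end{theo}

Mallet's conjecture, that $\overrightarrow{fr}$ and $\overrightarrow{fix}$ are equidistributed, follows at once, and so does Formula (\ref{eq:gandhi}) by Theorem \ref{theo:dumont}.

\section{Windows and $k$-histories}
\label{sec:histories}

Let $\lambda$ be a partition with $m_c$ parts equal to $c$. Its \emph{border word} is
$$w(\lambda)=w_1w_2w_3\cdots=0^k\,1\,0^{m_1}\,1\,0^{m_2}\,1\,0^{m_3}\cdots.$$
Every infinite binary word that begins with $0^k1$ and has finitely many zeros is the border word of a unique partition. The ones stand for the columns from left to right, including infinitely many empty columns of height $0$. The zeros after the first $k$ stand for the rows from top to bottom. A column $w_p=1$ and a row $w_q=0$ share a cell if and only if $p<q$. This cell has hook length $q-p$, because the letters between $w_p$ and $w_q$ correspond to the other cells of its hook.

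\begin{defi}[Windows and walk]
The \emph{windows} of $\lambda$ are the words
$$W_0=w_1\cdots w_k,\quad W_1=w_1\cdots w_{k+1},\quad W_2=w_2\cdots w_{k+1},\quad\ldots,$$
where alternately a letter \emph{enters} on the right and a letter \emph{leaves} on the left. The \emph{level} of a word with $u$ ones and $v$ zeros is $k+u-v$. The \emph{walk} of $\lambda$ is the sequence $(h_t)_{t\geq0}$, where $h_t$ is the level of $W_t$.
\end{defi}

The walk starts at $0$, has steps $\pm1$, and eventually alternates between $2k$ and $2k+1$. It steps down exactly when a $0$ (a row) enters or a $1$ (a column) leaves. A row $w_q$ and a column $w_p$ share a cell of $\partial^k(\lambda)$ if and only if $p<q\leq p+k$, that is, if and only if the row enters while the column is in the window. Therefore:
\begin{itemize}
\item[(W1)] the length of a row is the number of ones in the window when it enters;
\item[(W2)] the height of a column is the number of zeros in the window when it leaves;
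\item[(W3)] a column of positive height is rooted in the last row that enters before it leaves.
\end{itemize}

\begin{lem}\label{lem:walk}
A partition is a $k$-shape if and only if its walk never falls by $3$, that is, $h_t\geq h_s-2$ whenever $s<t$.
\end{lem}

\begin{proof}
By (W1) and (W2), a row of length $u$ is a down step from level $2u$, and a column of height $v$ is a down step from level $2(k-v)+1$. So the partition fails to be a $k$-shape exactly when a down step from some level $a$ is followed, at a later time, by a down step from a lower level of the same parity. The second step then ends at level at most $a-3$. Conversely, a walk that goes from $a$ to $a-3$ takes a down step from $a$, and later one from $a-2$.
\end{proof}

We consider three moves on finite binary words, where $X$ denotes a word and $a$ a letter: the \emph{insertion} $X\to X1$, the \emph{deletion} $0X\to X$, and the \emph{rotation} $aX\to Xa$ of the letter $a$.

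\begin{defi}[$k$-histories]
A \emph{$k$-history} is a sequence of moves, performed from left to right starting from the word $0^k$, of the form
$$I_1\,P_1\,D_1\,P_2\;I_2\,P_3\,D_2\,P_4\;\cdots\;I_k\,P_{2k-1}\,D_k.$$
Here each $I_u$ is an insertion, each $D_u$ is a deletion, each \emph{phase} $P_j$ is a finite, possibly empty, sequence of rotations, and we require that
\begin{itemize}
\item[(A)] no even phase begins with the rotation of a $0$.
\end{itemize}
The history is \emph{proper} if moreover
\begin{itemize}
\item[(B)] the word produced by each insertion begins with $0$.
\end{itemize}
Its \emph{shape} is the partition whose border word consists of $0^k$, then the letters successively placed at the right end by the insertions and rotations, then $111\cdots$.
\end{defi}

During phase $j$ the word has $\lceil j/2\rceil$ ones and $k-\lfloor j/2\rfloor$ zeros, so its level is $j$. The final word is $1^k$.

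\begin{prop}\label{prop:histories}
Taking the shape is a bijection from proper $k$-histories to $k$-shapes.
\end{prop}

For example, the $5$-shape $(4,2,2,1)$ has border word $0^5\,10100110\,111\cdots$, and its history is the following.
$$
\begin{array}{c|c|c|c}
\text{phase}&\text{first word}&\text{letters rotated}&\text{last word}\\ \hline
1&000001&0&000010\\
2&00010&&00010\\
3&000101&0,0&010100\\
4&10100&1&01001\\
5&010011&0,1&001101\\
6&01101&&01101\\
7&011011&&011011\\
8&11011&1,1&01111\\
9&011111&&011111
\end{array}
$$

\begin{proof}
Take a proper history of shape $\lambda$, and extend it by a phase $2k$ that rotates $1^k$ forever. Split each rotation $aX\to Xa$ into two steps, passing through $aXa$ in an even phase and through $X$ in an odd phase. The resulting words have lengths $k$ and $k+1$ alternately, so they are the windows of $\lambda$. In the walk, phase $j$ is a sequence of excursions $j\to j\pm1\to j$, and insertions and deletions are up steps. Hence the walk never falls by $3$, and $\lambda$ is a $k$-shape.

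Conditions (A) and (B) say precisely that every deletion and every insertion, respectively, is followed by an up step. So phase $j$ starts one step before the first visit of the walk to $j+1$. Thus $\lambda$ determines the history.

Conversely, let $\lambda$ be a $k$-shape. For $j\in[2k]$, let $t_j+1$ be the time of the first visit to $j+1$, so that $h_{t_j}=j$. We have $t_1=1$, and the step $W_0\to W_1$ is an insertion. Let $j\in[2k-1]$. At time $t_{j+1}-1$ the level is $j$, since it cannot yet be $j+2$. From time $t_j$ to time $t_{j+1}-1$ the level is at most $j+1$, and it is at least $j-1$ by Lemma \ref{lem:walk}. This part of the walk therefore splits into pairs of steps from $j$ to $j$. In each pair the first letter leaves and one letter enters. These letters are equal because the level is unchanged, so the pair is a rotation. Let these rotations form $P_j$.

The next step, ending at time $t_{j+1}$, goes up from $j$. It is a deletion if $j$ is odd and an insertion if $j$ is even. Since an up step starts at each of the times $t_1,\ldots,t_{2k}$, we obtain a proper history. Finally, no $0$ enters after time $t_{2k}$, for the first one would give consecutive windows $1^{k+1},\,1^k,\,1^k0,\,1^{k-1}0$, which is a fall by $3$. So the history has shape $\lambda$.
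\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

\subsection{The code of a history}
\label{sec:code}

\begin{defi}
The \emph{code} of a $k$-history is $(z_1,\ldots,z_{2k-1})$, where $z_j$ is the number of rotations of a $1$ in phase $j$. The history is \emph{bounded} if $z_j<\lceil j/2\rceil$ for all $j$.
\end{defi}

For example, the history displayed above has code $(0,0,0,1,1,0,0,2,0)$ and is bounded.

\begin{lem}\label{lem:code}
Every element of $\N^{2k-1}$ is the code of exactly one $k$-history (not necessarily proper).
\end{lem}

\begin{proof}
We build the history backwards from $1^k$. A deletion or a rotation can always be undone, while an insertion can be undone exactly when the word ends with $1$. Given the last word of phase $j$, which contains $\lceil j/2\rceil\geq1$ ones, undo rotations one at a time. If $j$ is even, (A) forces us to stop as soon as $z_j$ rotations of a $1$ have been undone (immediately if $z_j=0$). If $j$ is odd, we must stop at a word ending with $1$, hence just before undoing a $(z_j+1)$-th rotation of a $1$. In each case there is exactly one valid place to stop. After all $k$ deletions and $k$ insertions have been undone, the word is $0^k$.
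\end{proof}

\begin{lem}\label{lem:irreducible}
The shape of a proper $k$-history is irreducible if and only if the history is bounded. Moreover, for $u\in[k]$, the set $H_u\cap V_{k+1-u}$ is empty if and only if $z_{2u-1}=0$.
\end{lem}

\begin{proof}
Every down step of the walk belongs to a rotation. By (W1) and (W2), the rotations of a $0$ in phase $j$ are rows of length $\lceil j/2\rceil$, the rotations of a $1$ in phase $j$ are columns of height $k-\lfloor j/2\rfloor$, and this accounts for all rows and nonempty columns. By (W3), each column is rooted in the row given by the last rotation of a $0$ before it.

By (B), a nonempty odd phase begins with the rotation of a $0$. Thus the columns of phase $2u-1$ have height $k+1-u$ and are rooted in rows of length exactly $u$. The columns of phase $2u$ have height $k-u$ and are rooted in rows of length at most $u$. Consequently
\begin{equation}\label{eq:N}
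N(u,k+1-u)=z_{2u-1}\quad(u\leq k),\qquad N(u,k-u)\leq z_{2u}\quad(u<k).
\end{equation}

For the first assertion, it remains to show that $z_{2u}\geq u$ implies $N(u,k-u)\geq u$. If phase $2u-1$ is nonempty, it contains a row of length $u$, so $N(u,k-u)=z_{2u}\geq u$. Otherwise, the first word $X$ of phase $2u$ ends with the $1$ inserted by $I_u$. Since $X$ has $u$ ones, the $u$-th rotation of a $1$ in this phase completes a full turn and restores $X$. As $u<k$, the word $X$ begins with $1^a0$ for some $a\geq0$. By (B), the last word of the phase begins with $0$, so $z_{2u}\geq u+a$. All columns of the phase except the first $a$ come after a row of the same phase. Hence $N(u,k-u)\geq z_{2u}-a\geq u$.

For the second assertion, if $z_{2u-1}>0$ then $H_u\cap V_{k+1-u}\neq\varnothing$ by (\ref{eq:N}). Conversely, take a cell of this set. Its row belongs to a phase $j\geq2u-1$, and its column to a phase $j'\leq2u-1$. The row enters before the column leaves, so $j\leq j'$. Thus $j'=2u-1$ and $z_{2u-1}>0$.
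\end{proof}

\subsection{The arc map of a history}
\label{sec:arcs}

Write the current word of a $k$-history around a circle, with a cursor between its last letter and its first. A rotation moves the cursor forward across one letter, a deletion erases the $0$ just ahead of the cursor, and an insertion places a $1$ just behind it.

The ones divide the circle into arcs. We call \emph{arc $u$} the one that runs forward from the $1$ inserted by $I_u$ to the next $1$. So $I_1$ creates arc $1$, which is the whole circle. For $u\geq2$, the insertion $I_u$ cuts the arc containing the cursor in two: the part behind keeps its number, and the part ahead, in which the cursor now lies, becomes arc $u$.

\begin{defi}
The \emph{arc map} of a $k$-history is the map $g:[2k-1]\to[k]$ such that the cursor lies in arc $g(j)$ at the end of phase $j$. We say that the deletion or insertion following phase $j$ \emph{takes place in} arc $g(j)$.
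\end{defi}

The arc map can be computed from the code without looking at the zeros. Keep the arcs in a cyclic list, initially $(1)$. Then $g(2u-1)$ is found $z_{2u-1}$ places after $u$, and $g(2u)$ is found $z_{2u}$ places after $g(2u-1)$; after this, $u+1$ joins the list immediately after $g(2u)$. For example, the code $(0,0,0,1,1,0,0,2,0)$ gives the lists $(1)$, $(1,2)$, $(1,3,2)$, $(1,3,2,4)$, $(1,3,5,2,4)$ and the arc map $g=(1,1,2,1,2,2,4,3,5)$.

\begin{lem}\label{lem:arcs}
Taking the arc map is a bijection from bounded $k$-histories to maps $g:[2k-1]\to[k]$ such that $g(j)\leq\lceil j/2\rceil$ for all $j$. Under this bijection, $z_{2u-1}=0$ if and only if $g(2u-1)=u$.
\end{lem}

\begin{proof}
The numbers $z_1,\ldots,z_{j-1}$ determine the cyclic order of the $\lceil j/2\rceil$ arcs present in phase $j$, and the arc in which this phase starts. The cursor then advances by $z_j$ arcs. So each value $g(j)\in\{1,\ldots,\lceil j/2\rceil\}$ is reached by exactly one $z_j\in\{0,\ldots,\lceil j/2\rceil-1\}$. Together with Lemma \ref{lem:code}, this gives the bijection. The last assertion holds because phase $2u-1$ starts in arc $u$.
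\end{proof}

\begin{lem}\label{lem:surjective}
A $k$-history is proper if and only if its arc map is surjective.
\end{lem}

\begin{proof}
Condition (B) says that every arc contains a $0$ when it is created. An arc keeps the same letters until a deletion or an insertion takes place in it. Since no $0$ is left at the end, (B) implies that such a move takes place in every arc, which means that $g$ is surjective.

Conversely, suppose that $g$ is surjective and that (B) fails. Let $u$ be the largest number such that arc $u$ is created without a $0$. The first deletion or insertion that takes place in arc $u$ finds no $0$ there, so it is an insertion. It cuts off a new arc $u'>u$ that contains no $0$ either, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

By Proposition \ref{prop:histories} and Lemma \ref{lem:irreducible}, irreducible $k$-shapes correspond bijectively to proper bounded $k$-histories. By Lemmas \ref{lem:arcs} and \ref{lem:surjective}, these correspond bijectively to surjections $g:[2k-1]\to[k]$ with $g(j)\leq\lceil j/2\rceil$ for all $j$.

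Under these inequalities, $g$ is surjective if and only if $g(2k-1)=k$ and $g$ maps $[2k-2]$ onto $[k-1]$. Set
$$f(j)=2\bigl(k-g(2k-1-j)\bigr)\qquad\text{for }j\in[2k-2].$$
Since $\lceil(2k-1-j)/2\rceil=k-\lceil j/2\rceil$, the inequalities on $g$ become $f(j)\geq2\lceil j/2\rceil$, which is equivalent to $f(j)\geq j$ because $f(j)$ is even. So $g\mapsto f$ is a bijection from these surjections to $SP_{k-1}$. Let $\varphi(f)$ be the irreducible $k$-shape that corresponds to $f$.

For $i\in[k-2]$ and $u=k-i$, Lemmas \ref{lem:arcs} and \ref{lem:irreducible} give
$$f(2i)=2i\iff g(2u-1)=u\iff z_{2u-1}=0\iff H_{k-i}\cap V_{i+1}=\varnothing.$$
Hence $\overrightarrow{fr}(\varphi(f))=\overrightarrow{fix}(f)$.\qed

\medskip
For example, $g=(1,1,2,1,2,2,4,3,5)$ gives $f=(4,2,6,6,8,6,8,8)$. Thus $\varphi(f)=(4,2,2,1)$, and both vectors equal $(1,0,1)$.

\section{Extensions}
\label{sec:extensions}

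Boundedness plays no part in Proposition \ref{prop:histories} or in Lemmas \ref{lem:code} and \ref{lem:surjective}. The construction therefore applies to all $k$-shapes, and it recovers the rationality of their generating function, which is due to Hivert and Mallet \cite{HM}. Full turns of the cursor take the place of their insertions of rectangles.

\begin{theo}
The $k$-shapes are in bijection with $SP_{k-1}\times\N^{2k-1}$, and
$$\sum_{\lambda\ k\text{-shape}}t^{|\partial^k(\lambda)|}
=\frac{\sum_{\lambda\in IS_k}t^{|\partial^k(\lambda)|}}
{\prod_{u=1}^{k}\bigl(1-t^{u(k+1-u)}\bigr)\prod_{u=1}^{k-1}\bigl(1-t^{u(k-u)}\bigr)}.$$
\end{theo}

\begin{proof}
Write a code as $z_j=\lceil j/2\rceil q_j+r_j$ with $0\leq r_j<\lceil j/2\rceil$. The histories with codes $(z_j)$ and $(r_j)$ have the same arc map, so by Lemma \ref{lem:surjective} one is proper if and only if the other is. A $k$-shape thus amounts to an irreducible $k$-shape, with code $(r_j)$, together with an arbitrary $(q_j)\in\N^{2k-1}$. With Theorem \ref{theo:main}, this gives the bijection. Counting cells by columns gives $|\partial^k(\lambda)|=\sum_j z_j(k-\lfloor j/2\rfloor)$, and the formula follows by summing over $(q_j)$.
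\end{proof}

\begin{thebibliography}{LLMS13}

\bibitem[Big14]{B}
Ange Bigeni.
\newblock A bijection between the irreducible $k$-shapes and the surjective pistols of height $k-1$.
\newblock arXiv:1402.1383, 2014. Extended abstract in FPSAC 2014, \emph{Discrete Math. Theor. Comput. Sci. Proc.}, vol.~AT.

\bibitem[CM26]{CM}
Suchakree Chueluecha and Jennifer Morse.
\newblock Skew-linked Catalan functions and Genocchi numbers.
\newblock FPSAC 2026, \emph{S\'em. Lothar. Combin.}, Article 100, 12 pp., 2026.

\bibitem[Dum74]{D}
Dominique Dumont.
\newblock Interpr\'etations combinatoires des nombres de Genocchi.
\newblock \emph{Duke Math. J.}, 41:305--318, 1974.

\bibitem[HM11]{HM}
Florent Hivert and Olivier Mallet.
\newblock Combinatorics of $k$-shapes and Genocchi numbers.
\newblock FPSAC 2011, \emph{Discrete Math. Theor. Comput. Sci. Proc.}, vol.~AO, 493--504, 2011.

\bibitem[LLMS13]{LLMS}
Thomas Lam, Luc Lapointe, Jennifer Morse, and Mark Shimozono.
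\newblock The poset of $k$-shapes and branching rules for $k$-Schur functions.
\newblock \emph{Mem. Amer. Math. Soc.}, 223(1050), 2013.

\bibitem[Mal11]{M}
Olivier Mallet.
\newblock Combinatoire des $k$-formes et nombres de Genocchi.
\newblock Seminar talk, Institut Camille Jordan, May 2011; cited after \cite{B}.

\bibitem[Sta99]{S}
Richard P. Stanley.
\newblock \emph{Enumerative Combinatorics}, volume 2.
\newblock Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
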